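\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ov}{\operatorname{overlap}}
\newcommand{\ag}{\operatorname{agree}}
\newcommand{\rk}{\operatorname{rank}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title[Shifts with a single forbidden pattern]{Comparing and Classifying Shifts with a Single Forbidden Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ and $v$ be patterns of the same finite shape in $\Z^d$. Chandgotia, Marcus, Richey and Wu proved that if $u$ and $v$ have the same self-agreement set, then every finite region carries as many patterns avoiding $u$ as avoiding $v$. We prove that an inclusion of self-agreement sets gives an inequality between these numbers, for every shape, region and alphabet. We then prove their conjecture that, for cubical patterns, a strict inclusion gives a strict inequality of entropies. In dimension one we classify the shifts with one forbidden word up to conjugacy. Apart from four binary words of each length, the correlation polynomial is a complete invariant, and the conjugacy can be taken to be an automorphism of the full shift.
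\end{abstract}
\maketitle

\section{Introduction}

Fix an alphabet $[q]=\{0,\dots,q-1\}$ with $q\ge2$. How many words of a given length avoid a word $w$? Guibas and Odlyzko \cite{GO81} showed that the answer depends only on the lengths of the self-overlaps of $w$, and that a word with more self-overlaps is easier to avoid. Their proofs rest on recurrences and generating functions which are special to one dimension.

Chandgotia, Marcus, Richey and Wu \cite{CMRW} took up the question for a pattern $w$ on a finite set $S\subset\Z^d$. Overlaps are then replaced by the \emph{self-agreement set} $\ag(w)$, which records the translates of $w$ that meet $w$ without contradicting it. Write $\B_T(w)$ for the set of patterns on a finite set $T$ that avoid $w$, and $X_{\{w\}}$ for the shift of finite type (SFT) in which $w$ is forbidden. For the full shift, \cite[Theorem 5.4]{CMRW} says that $\ag(u)=\ag(v)$ implies $|\B_T(u)|=|\B_T(v)|$. The proof is by inclusion-exclusion, and the alternating signs prevent it from giving inequalities \cite[Remark 5.6]{CMRW}.

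Our first main result (Theorem \ref{count} of Section \ref{higher}) is that, for all $d$, $q$, $S$ and $T$,
\begin{equation}\label{ineq}
\ag(u)\subset\ag(v)\quad\Longrightarrow\quad|\B_T(u)|\le|\B_T(v)|.
\end{equation}
It comes from a statement about arbitrary cylinder sets: if they are moved, keeping their supports, so that intersecting pairs still intersect, then their union cannot grow. We prove this by deforming one family into the other inside a vector space and comparing ranks.

The same deformation shows that a strict inclusion is worth one additional forbidden pattern. From this we deduce (Theorem \ref{strict}) that for patterns on a cube of side at least $3$,
\[
\ag(u)\subsetneq\ag(v)\quad\Longrightarrow\quad h(X_{\{u\}})<h(X_{\{v\}}),
\]
where $h$ is topological entropy. This proves \cite[Conjecture 6.3]{CMRW} in full. For $d\ge2$, the case treated in \cite[Claim 6.4]{CMRW} compares the all-zero square with a square containing a single $1$. Pavlov \cite{Pav11} bounds the entropy lost by forbidding a pattern in terms of its size, which does not separate patterns of the same shape.

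When $d=1$ one can ask for more than equal counts. Is $X_{\{u\}}$ \emph{conjugate} to $X_{\{v\}}$, that is, related to it by a bijective sliding block code? Equality of the self-overlap sets is necessary. It was shown to be sufficient, under an irreducibility assumption, for words with no nontrivial self-overlap \cite[Theorems 4.3 and 4.9]{CMRW}, and for pairs satisfying a condition on their cross-overlaps \cite[Proposition 4.11]{CMRW}. The general case, and even the pair $110110$, $011011$, was left open. In Theorem \ref{class} of Section \ref{conj} we give the complete classification, which answers \cite[Question 6.1]{CMRW}. Related bijections between sets of finite words appear in Carrigan, Hollars and Rowland \cite{CHR} and in B\'ona, Maga and Richey \cite{BMR}. These require $u$ and $v$ to have the same proper borders as words, whereas we need only the same border lengths.

Several of our tools have precedents. Induction on the longest border is the method of \cite{GO81b}, and our automorphisms are marker constructions, starting from the swaps of \cite{CMRW}. The rank of a sum of local subspaces is used in quantum satisfiability to bound generic instances by classical ones \cite{LMSS,BMRu}. Our additional step is a bound in the opposite direction, obtained by also deforming the pairwise relations between the subspaces. Limits of subspaces and leading terms are standard in the theory of Gr\"obner bases \cite[Chapter 15]{Eis}.

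\section{Notation and earlier results}\label{earlier}

A \emph{pattern} on a finite set $S$ is an element of $[q]^S$. Two patterns \emph{agree} if they coincide on the intersection of their supports, which may be empty. For $S\subset\Z^d$ and $w\in[q]^S$, let $\ag(w)$ be the set of $i\in S-S$ such that $w$ agrees with its translate by $i$.

For a finite list $\F$ of patterns, $\B_T(\F)$ is the set of patterns on $T$ which contain no translate of a member of $\F$ with support inside $T$. We abbreviate $\B_T(\{v,P\})$ to $\B_T(v,P)$. The entropy of the corresponding SFT $X_\F$ can be computed from these sets \cite{Fri97}:
\begin{equation}\label{ent}
h(X_\F)=\lim_{L\to\infty}L^{-d}\log|\B_{[1,L]^d}(\F)|.
\end{equation}

A \emph{border} of a word $w$ is a nonempty word which is both a prefix and a suffix of $w$. We call $w$ \emph{unbordered} if its only border is $w$. Let $\ov(w)$ be the set of lengths of the borders of $w$. The \emph{correlation polynomial} is $\phi_w(t)=\sum_{i\in\ov(w)}t^{i-1}$. When $q=2$, put
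\[
\mathcal R_1=\{1^{k-1}0,\ 0^{k-1}1:k\ge3\},\qquad
\mathcal R_2=\{10^{k-1},\ 01^{k-1}:k\ge3\}.
\]
When $q\ge3$, let both sets be empty. Words in $\mathcal R_1\cup\mathcal R_2$ are called \emph{exceptional}.

\begin{pr}[{\cite{GO81,Lin89}; see \cite[Section 2 and Remark 3.6]{CMRW}}]\label{known}
Let $d=1$.
\begin{enumerate}
\item[(a)] The nonzero spectrum of $X_{\{w\}}$, a conjugacy invariant, consists of the roots of $(t-q)\phi_w(t)+1$, counted with multiplicity.
\item[(b)] If $u$ and $v$ have the same length and $\phi_u(q)<\phi_v(q)$, then $h(X_{\{u\}})<h(X_{\{v\}})$.
\item[(c)] If $w$ has length at least $3$, then $X_{\{w\}}$ is reducible exactly when $w$ is exceptional.
\end{enumerate}
\end{pr}

We also use the Lov\'asz local lemma in the following form.

\begin{lem}[{\cite[Lemma 5.1.1 and its proof]{AS}}]\label{LLL}
Consider finitely many events in a product probability space, each determined by a specified set of coordinates, and let $0<\rho<1$. Suppose that each event $A$ has probability at most $\rho(1-\rho)^{D(A)}$, where $D(A)$ is the number of other events sharing a coordinate with $A$. Then with positive probability none of the events occurs. Moreover, conditioned on the non-occurrence of any subfamily, each event has probability at most $\rho$.
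\end{lem}

\section{The conjugacy classification in one dimension}\label{conj}

For a word $w$ of length $k$ write $[w]=\{x\in[q]^\Z:x_{[0,k)}=w\}$. The shift map is $\sigma$, and an \emph{automorphism} is a conjugacy from $[q]^\Z$ to itself.

\begin{thm}\label{class}
For nonempty words $u,v$ over $[q]$, the following are equivalent:
\begin{enumerate}
\item[(1)] $X_{\{u\}}$ and $X_{\{v\}}$ are conjugate;
\item[(2)] some automorphism of the full shift maps $[u]$ onto $[v]$;
\item[(3)] $\ov(u)=\ov(v)$, and for $i=1,2$ we have $u\in\mathcal R_i$ if and only if $v\in\mathcal R_i$.
\end{enumerate}
\end{thm}

The proof is an induction along the chain of borders. To make the induction work we strengthen (2).

\begin{de}
Words $u,v$ of length $k$ are \emph{linked}, written $u\sim v$, if there is an automorphism $\varphi$ with $\varphi[u]=[v]$ such that for $x,y\in[u]$ and for each of the half-lines $H=[0,\infty)$ and $H=(-\infty,k)$,
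\begin{equation}\label{half}
x_H=y_H\iff\varphi(x)_H=\varphi(y)_H.
\end{equation}
\end{de}

This is an equivalence relation, and words that differ by a permutation of the alphabet are linked. Linked words have the same overlap set, because $0<i<k$ lies in $\ov(u)$ exactly when $[u]\cap\sigma^{i-k}[u]\neq\emptyset$.

\subsection{Passing from a border to the whole word}

The first lemma is the swap of \cite[Proposition 4.11]{CMRW}. We repeat the argument in order to check \eqref{half}.

\begin{lem}\label{swap}
Let $u=bu'b$ and $v=bv'b$ be distinct words of the same length, where $b$ has length $m\ge0$. Suppose that two distinct occurrences of words from $\{u,v\}$ can never share more than $m$ positions. Then $u\sim v$.
\end{lem}

\begin{proof}
The middle part ($u'$ or $v'$) of one occurrence is disjoint from every other occurrence. So we may define a sliding block code $\varphi$ by exchanging $u'$ and $v'$ in all occurrences at once. An occurrence in $\varphi(x)$ at a new position would be disjoint from all the exchanged parts, and hence would already be present in $x$. Thus $\varphi$ is an involution with $\varphi[u]=[v]$.

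If $x\in[u]\cup[v]$, occurrences starting at negative positions have their middle parts in $(-\infty,0)$. Hence $x_{[0,\infty)}$ determines $\varphi(x)_{[0,\infty)}$. The other half-line is symmetric.
\end{proof}

\begin{lem}\label{transport}
If $b$ is a border of $u$ and $b\sim b'$, then $u$ is linked to a word having $b'$ as a border.
\end{lem}

\begin{proof}
Let $\varphi$ link $b$ to $b'$, and let $k$ be the length of $u$. Given $x,y\in[u]$, let $z$ coincide with $x$ on $(-\infty,k)$ and with $y$ on $[0,\infty)$. Applying \eqref{half} at the prefix $b$ shows that $\varphi(z)=\varphi(y)$ on $[0,\infty)$. Applying it at the suffix $b$ shows that $\varphi(z)=\varphi(x)$ on $(-\infty,k)$. So $\varphi(x)$ and $\varphi(y)$ coincide on $[0,k)$.

Therefore $\varphi[u]\subset[\tilde u]$ for a word $\tilde u$ of length $k$, which has $b'$ as a border. The same argument for $\varphi^{-1}$ puts $\varphi^{-1}[\tilde u]$ inside the cylinder of a single word of length $k$, necessarily $u$. Thus $\varphi[u]=[\tilde u]$. Condition \eqref{half} for $u$ follows from \eqref{half} for its prefix and suffix $b$.
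\end{proof}

The case $n=1$ of the next lemma goes back to \cite{GO81b,HHI}.

\begin{lem}\label{return}
For every nonempty word $b$ and every $n\ge1$, there is a letter $c$ such that $b$ occurs in $bc^nb$ only as the prefix and as the suffix.
\end{lem}

\begin{proof}
Write $b=b_1\cdots b_m$ and $M=m+n$. Suppose that $b$ occurs in $bc^nb$ at an offset $0<s<M$. In the periodic sequence $(bc^n)^\infty$, the window of length $M$ at offset $s$ begins with $b$ and has the same letter counts as $bc^n$. So it equals $bc^n$. The sequence therefore has a period $g_c$ which is a proper divisor of $M$.

If $b$ is constant, this is impossible for $c\ne b_1$. Suppose that $b$ is not constant and that both $c=0$ and $c=1$ fail. Then $g_c>n$, since otherwise the sequence would be constant, and so $b_{M-g_c}=c$. In particular $g_0\ne g_1$, whence $g_0+g_1<M$. Since $b$ has both periods,
\[
0=b_{M-g_0}=b_{M-g_0-g_1}=b_{M-g_1}=1,
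\]
a contradiction.
\end{proof}

\begin{pr}\label{step}
Let $u,v$ have the same length and have longest proper borders $b,b'$. If $b\sim b'$, then $u\sim v$.
\end{pr}

\begin{proof}
Let $k$ be the length of $u$ and $m$ that of $b$. By Lemma \ref{transport}, and because linked words have the same overlap set, we may assume $b=b'$. If $k\le2m$, then $u=v$.

Otherwise let $r=bc^{k-2m}b$ be given by Lemma \ref{return}. An overlap of length strictly between $m$ and $k$ of $r$ with $r$ or $u$, in either order, would produce a third occurrence of $b$ in $r$. The word $u$ has no such overlap with itself, by the choice of $b$. So either $u=r$ or Lemma \ref{swap} applies. Thus $u\sim r$, and likewise $v\sim r$.
\end{proof}

\subsection{The shortest border}

The induction starts with unbordered words. These were handled in \cite[Theorems 4.3 and 4.9]{CMRW}, and we give a short version of that argument.

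\begin{lem}\label{base}
Every unbordered word of length $m\ge2$ is linked to one of the words $p_j=1^j0^{m-j}$, $1\le j<m$. Any two unbordered, non-exceptional words of the same length are linked.
\end{lem}

\begin{proof}
Words of length one differ by a permutation. Let $w$ be unbordered of length $m\ge2$. After a permutation, $w$ begins with $1$ and ends with $0$. Suppose it is not one of the $p_j$. Let $e\ge0$ be the length of the run of zeros immediately after its initial run of ones. Let $f\ge0$ be the length of the run of ones immediately before its final run of zeros. These four runs are disjoint, so $e+f\le m-2$.

If a nonempty suffix of $p_j$ is a prefix of $w$, then $e\ge m-j$. If a nonempty prefix of $p_j$ is a suffix of $w$, then $f\ge j$. By Lemma \ref{swap} with $b$ empty, $w\sim p_j$ for every $j$ in the nonempty range $f<j<m-e$. This proves the first assertion, and also the second when $m=2$.

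If $q\ge3$ and $m\ge3$, the word $12^{m-2}0$ has $e=f=0$, so it links all the $p_j$. If $q=2$ and $m\ge3$, then $e,f\ge1$ above. Hence every unbordered non-exceptional word is linked to some $p_j$ with $2\le j\le m-2$. There is at most one such $j$ when $m\le4$. When $m\ge5$, these $p_j$ are all linked to the unbordered word $1010^{m-3}$, which has $e=f=1$.
\end{proof}

The exceptional words $p_1$ and $p_{m-1}$ are not linked to the other $p_j$. The next lemma shows that this obstruction disappears as soon as they occur as proper borders.

\begin{lem}\label{blocks}
Let $q=2$, $m\ge2$ and $n\ge0$. The words $\gamma_j=p_j0^np_j$, $1\le j<m$, are all linked.
\end{lem}

\begin{proof}
Fix $j\ne j'$ and put $M=m+n$, $e=M-j$ and $e'=M-j'$. Cut a binary sequence between the two letters of each occurrence of $01$, and call the pieces \emph{blocks}. The finite blocks of length $\ell$ are the words $1^i0^{\ell-i}$ with $1\le i<\ell$. A sequence lies in $[\gamma_j]$ exactly when
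\begin{itemize}
\item it has a cut between positions $M-1$ and $M$;
\item the block to the left of that cut has length at least $M$ and exactly $e$ zeros;
\item the block to the right has length at least $m$ and exactly $j$ ones.
\end{itemize}
Infinite blocks are allowed here.

For each $\ell$ choose a permutation of the blocks of length $\ell$ with two properties. If $\ell\ge m$, it sends the block with $j$ ones to the block with $j'$ ones. If $\ell\ge M$, it sends the block with $e$ zeros to the block with $e'$ zeros. These requirements are compatible, since the two sources coincide exactly when $\ell=M$, and so do the two targets. For $\ell>2M$ the four blocks are distinct, and we take the product of the two transpositions. Among infinite blocks, exchange $1^j0^\infty$ with $1^{j'}0^\infty$, exchange $1^\infty0^e$ with $1^\infty0^{e'}$, and fix the rest.

Applying these permutations to all blocks preserves the cuts, and so defines a bijection $\varphi$ commuting with $\sigma$. In a block of length greater than $2M$, only letters within distance $M$ of an end are changed, and the change is determined by the $M+1$ letters at that end. Hence $\varphi$ is a sliding block code. The description of $[\gamma_j]$ gives $\varphi[\gamma_j]=[\gamma_{j'}]$. Finally, $\varphi$ and $\varphi^{-1}$ act separately on the two sides of the cut preceding position $M$, which gives \eqref{half}.
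\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
(2)$\Rightarrow$(1): The automorphism maps $\bigcup_i\sigma^i[u]$ onto $\bigcup_i\sigma^i[v]$, and so maps the complement $X_{\{u\}}$ onto $X_{\{v\}}$.

(1)$\Rightarrow$(3): Proposition \ref{known}(a) gives $\ov(u)=\ov(v)$. By Proposition \ref{known}(c), it remains to distinguish $1^{k-1}0$ from $10^{k-1}$ for $k\ge3$. In $X_{\{1^{k-1}0\}}$, no other point is left asymptotic to the fixed point $1^\infty$. In $X_{\{10^{k-1}\}}$, the points $0^\infty1^\infty$ and $1^\infty01^\infty$ are left asymptotic to the two fixed points. So these shifts are not conjugate.

(3)$\Rightarrow$(2): We prove $u\sim v$ by induction on the common length $k$. If the words are unbordered, use Lemma \ref{base}, or a permutation of the alphabet when they are exceptional. Otherwise their longest proper borders $b,b'$ have a common length $m$ and the common overlap set $\ov(u)\setminus\{k\}$. If neither border is exceptional, then $b\sim b'$ by induction, and Proposition \ref{step} applies.

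Suppose that one of $b,b'$ is exceptional. Then $q=2$ and both are unbordered, which forces $k\ge2m$. By Lemma \ref{base}, $b\sim p_j$ and $b'\sim p_{j'}$ for some $j,j'$. Take $n=k-2m$ in Lemma \ref{blocks}. Every border of $\gamma_j$ begins with $1^j0$, which occurs only twice in $\gamma_j$, so the longest proper border of $\gamma_j$ is $p_j$. Proposition \ref{step} and Lemma \ref{blocks} now give $u\sim\gamma_j\sim\gamma_{j'}\sim v$.
\end{proof}

\begin{exmp}
Lemma \ref{blocks} with $m=3$ and $n=0$ links $110110$ to $100100$, and flipping all bits gives $011011$. So $X_{\{110110\}}$ and $X_{\{011011\}}$ are conjugate, although no chain of swaps connects them \cite[Example 4.12]{CMRW}.
\end{exmp}

\section{Inequalities in all dimensions}\label{higher}

\subsection{Unions of cylinder sets}

Let $T$ be any finite set. For a pattern $a$ on $S\subset T$, write $C(a)=\{x\in[q]^T:x|_S=a\}$.

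\begin{thm}\label{cyl}
For $1\le i\le r$, let $a_i$ and $b_i$ be patterns on the same set $S_i\subset T$. Suppose that $b_i$ and $b_j$ agree whenever $a_i$ and $a_j$ agree. Then
\[
\Bigl|\bigcup_iC(b_i)\Bigr|\le\Bigl|\bigcup_iC(a_i)\Bigr|.
\]
\end{thm}

\begin{proof}
Let $K=\Q(t)$. For $R\subset T$, let $E_R$ be the $K$-vector space with basis $\{e_x:x\in[q]^R\}$. We identify $E_R$ with $\bigotimes_{s\in R}K^q$. Tensor factors are indexed by sites, so the order in which we write them is irrelevant. For $R\subset S_i$ put
\[
\omega_{i,R}=\bigotimes_{s\in R}\bigl(t\,e_{a_i(s)}+(1-t)\,e_{b_i(s)}\bigr)\in E_R.
\]
Let $\Gamma$ be the set of pairs $i<j$ for which $a_i$ and $a_j$ agree. Define linear maps
\[
\bigoplus_{(i,j)\in\Gamma}E_{T\setminus(S_i\cup S_j)}
\xrightarrow{\ g\ }\bigoplus_{i}E_{T\setminus S_i}
\xrightarrow{\ f\ }E_T
\]
as follows. On the summand $i$, let $f(\eta)=\eta\otimes\omega_{i,S_i}$. On the summand $(i,j)$, let $g(\eta)$ have component $\eta\otimes\omega_{j,S_j\setminus S_i}$ in the summand $i$, component $-\eta\otimes\omega_{i,S_i\setminus S_j}$ in the summand $j$, and no others.

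For $(i,j)\in\Gamma$, the hypothesis gives $\omega_{i,S_i\cap S_j}=\omega_{j,S_i\cap S_j}$. Hence $fg=0$. The matrices of $f$ and $g$ have polynomial entries. We write $f_c,g_c$ for their values at $t=c$, and recall that substituting a value for $t$ cannot increase rank.

Let $D$ be the dimension of the middle space and let $A=\bigcup_iC(a_i)$. Index the basis of the middle space by the pairs $(i,x)$ with $x\in C(a_i)$. Then $f_1$ sends $(i,x)$ to $e_x$, so $\rk f_1=|A|$. The columns of $g_1$ are all the differences $(i,x)-(j,x)$ with $i<j$ and $x\in C(a_i)\cap C(a_j)$. These span the kernel of $f_1$, so $\rk g_1=D-|A|$. Therefore
\[
|A|=\rk f_1\le\rk_Kf\le D-\rk_Kg\le D-\rk g_1=|A|,
\]
that is,
\begin{equation}\label{generic}
\rk_Kf=\Bigl|\bigcup_iC(a_i)\Bigr|.
\end{equation}
On the other hand, the image of $f_0$ is spanned by the $e_x$ with $x\in\bigcup_iC(b_i)$. Since $\rk f_0\le\rk_Kf$, the theorem follows.
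\end{proof}

\begin{thm}\label{count}
Let $S\subset\Z^d$ be finite and let $u,v\in[q]^S$ satisfy $\ag(u)\subset\ag(v)$. Then $|\B_T(u)|\le|\B_T(v)|$ for every finite $T\subset\Z^d$, and $h(X_{\{u\}})\le h(X_{\{v\}})$.

More generally, let $\F$ be a finite list of patterns such that every translate of a member of $\F$ that agrees with $u$ also agrees with $v$. Then the same inequalities hold for the lists $\F\cup\{u\}$ and $\F\cup\{v\}$.
\end{thm}

\begin{proof}
In Theorem \ref{cyl}, let the $a_i$ be the translates of $u$ and of the members of $\F$ that lie inside $T$. Obtain the $b_i$ by replacing each translate of $u$ by the corresponding translate of $v$. Take complements, and use \eqref{ent} for the entropies.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The condition on $\F$ holds for a nearest neighbor SFT if $u$ and $v$ are allowed and coincide at every site of $S$ with a neighbor outside $S$.
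\item In an arbitrary ambient shift, it is not enough that $u$ can be replaced by $v$ in the sense of \cite[Section 5]{CMRW}. In the golden mean shift, the letter $1$ can always be replaced by $0$. Yet one allowed word of length two avoids $1$, and none avoids $0$.
\item Theorem \ref{cyl} uses no structure on $T$. So the counting inequality \eqref{ineq} holds with any group in place of $\Z^d$. It also holds for the numbers of $\Lambda$-periodic points whenever $\Lambda$ has finite index and $S$ injects into $\Z^d/\Lambda$: take $T=\Z^d/\Lambda$.
\end{enumerate}
\end{rem}

\subsection{Strict inequality of entropies}

\begin{thm}\label{strict}
Let $d\ge1$, $q\ge2$ and $N\ge3$, and let $u,v$ be patterns on $S=[0,N-1]^d$. If $\ag(u)\subsetneq\ag(v)$, then $h(X_{\{u\}})<h(X_{\{v\}})$.
\end{thm}

Conjecture 6.3 of \cite{CMRW} is the case of odd $N$; for $N=1$ it is vacuous. The proof has three steps. We find one box on which the counts differ, turn that difference into an additional forbidden pattern, and show that the additional pattern costs entropy.

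\begin{lem}\label{box}
Under the hypotheses of Theorem \ref{strict}, there is a box $T_0$, with all sides at least $N$, such that $|\B_{T_0}(u)|<|\B_{T_0}(v)|$.
\end{lem}

\begin{proof}
Choose $z\in\ag(v)\setminus\ag(u)$ with $\|z\|_1$ minimal. Let $D$ be the smallest box containing $0$ and $z$, and put $T_0=D+S$. The translates of $S$ inside $T_0$ are the sets $S+i$ with $i\in D$, and any two of them meet. By inclusion-exclusion,
\[
|\B_{T_0}(v)|-|\B_{T_0}(u)|=\sum_I(-1)^{|I|}q^{|T_0\setminus(I+S)|},
\]
where $I$ ranges over the subsets of $D$ at which the translates of $v$ agree pairwise but those of $u$ do not.

Such an $I$ contains points $i,j$ with $j-i\in\ag(v)\setminus\ag(u)$. By minimality, they are opposite corners of $D$. Suppose that $I$ has a third point $p$. Then $p-i$ and $j-p$ lie in $\ag(v)$ and have smaller norm than $z$, so they lie in $\ag(u)$. Since $(S+i)\cap(S+j)\subset S+p$, this forces $j-i\in\ag(u)$, a contradiction. Thus every $I$ in the sum has two elements. As $\{0,z\}$ is one of them, the sum is positive.
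\end{proof}

The next step holds for every shape.

\begin{pr}\label{extra}
Let $u,v$ be patterns on a finite set $S\subset\Z^d$ with $\ag(u)\subset\ag(v)$. Suppose that $|\B_{T_0}(u)|<|\B_{T_0}(v)|$ for some finite $T_0$. Then there is a pattern $P\in\B_{T_0}(v)$ such that
\[
|\B_T(u)|\le|\B_T(v,P)|\qquad\text{for every finite }T\subset\Z^d.
\]
\end{pr}

\begin{proof}
Let $I_T\subset E_T$ be the image of the map $f$ in the proof of Theorem \ref{cyl}, for the translates of $u$ and $v$ inside $T$. Let $\mathcal O\subset K$ be the ring of rational functions with no pole at $0$, and put
\[
J_T=\{\xi(0):\xi\in I_T\text{ has all its coordinates in }\mathcal O\}\subset\Q^{[q]^T}.
\]
The vectors $\xi$ appearing here form a submodule of $\mathcal O^{[q]^T}$ with torsion-free quotient. Since $\mathcal O$ is a principal ideal domain, this submodule is a direct summand, of rank $\dim_KI_T$. Reducing modulo $t$ and using \eqref{generic}, we get
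\begin{equation}\label{dimJ}
\dim_\Q J_T=\dim_KI_T=q^{|T|}-|\B_T(u)|.
\end{equation}
Also, $J_T$ contains the image of $f_0$, so it contains $e_x$ for every $x$ in which $v$ occurs.

For $T=T_0$, the hypothesis and \eqref{dimJ} show that these $e_x$ do not span $J_{T_0}$. After subtracting a combination of them, we find a nonzero $\xi_0\in J_{T_0}$ supported on $\B_{T_0}(v)$. Fix a translation-invariant total order on $\Z^d$, and use it to order the patterns on each finite set lexicographically. The \emph{leading pattern} of a nonzero vector is the largest pattern in its support. Let $P$ be the leading pattern of $\xi_0$.

Suppose that $x\in[q]^T$ contains $P$ on $T_0+i$, and let $y$ be the restriction of $x$ to $T\setminus(T_0+i)$. The translate of $I_{T_0}$ by $i$, tensored with $e_y$, lies in $I_T$. Hence the translate of $\xi_0$, tensored with $e_y$, lies in $J_T$. Its leading pattern is $x$.

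Thus every pattern on $T$ containing $v$ or $P$ is the leading pattern of a vector in $J_T$. Vectors with distinct leading patterns are linearly independent, so $\dim J_T\ge q^{|T|}-|\B_T(v,P)|$. Comparing with \eqref{dimJ} completes the proof.
\end{proof}

It remains to show that forbidding $P$ lowers the entropy. This needs an argument, because $X_{\{v\}}$ need not be strongly irreducible. We first surround $P$ by walls that shield it from the outside. A \emph{slice} of a cube in direction $a$ is obtained by fixing the $a$-th coordinate.

\begin{lem}\label{walls}
Let $d\ge2$, $N\ge3$ and $v\in[q]^S$, where $S=[0,N-1]^d$. Let $T_0$ be a box with all sides at least $N$, and let $P\in\B_{T_0}(v)$. Then $P$ extends to a pattern $Q$ on a finite set $R$, with $|R|\ge N^d+12$, such that every translate of $v$ that agrees with $Q$ meets $R$ in fewer than $N^{d-1}$ sites.
\end{lem}

\begin{proof}
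Write $T_0=U_1\times\dots\times U_d$. Let $\partial U_a$ consist of the two integers adjacent to the interval $U_a$, and let $U_c^{(a)}$ be $U_c$ lengthened by $aN$ at each end. Define the walls
\[
H_a=U_1^{(a)}\times\dots\times U_{a-1}^{(a)}\times\partial U_a\times U_{a+1}\times\dots\times U_d,\qquad1\le a\le d.
\]
They are disjoint from each other and from $T_0$. Put $R=T_0\cup H_1\cup\dots\cup H_d$. Then $|R|\ge N^d+4N^{d-1}\ge N^d+12$.

The pattern $v$ has $N$ slices in direction $a$. So there is $j\in\{0,\dots,N\}$ such that none of them contains exactly $jN^{d-2}$ ones. Choose a direction $b\ne a$. On $H_a$, let $Q$ equal $1$ at the sites whose $b$-th coordinate is congruent to one of $0,\dots,j-1$ modulo $N$, and $0$ elsewhere. Every slice in direction $a$ of a translate of $S$, if contained in $H_a$, then carries exactly $jN^{d-2}$ ones. Hence a translate of $v$ with such a slice disagrees with $Q$.

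Now take a translate of $v$ that agrees with $Q$, with support $V=V_1\times\dots\times V_d$. It is not inside $T_0$, because $P$ avoids $v$. Let $a$ be the largest index with $V_a\not\subset U_a$. Then $V$ misses $H_c$ for $c>a$.

Suppose that $V$ met $T_0\cup H_1\cup\dots\cup H_{a-1}$. Then $V_a$ would meet $U_a$, and so would contain a point of $\partial U_a$. For $c<a$, the interval $V_c$ would meet $U_c^{(a-1)}$, and so would lie in $U_c^{(a)}$. A whole slice of $V$ in direction $a$ would then lie in $H_a$, which is impossible. Therefore $V\cap R\subset H_a$. Since $V_a$ contains at most one point of $\partial U_a$, the set $V\cap R$ is a proper subset of one slice.
\end{proof}

\begin{lem}\label{drop}
In the setting of Lemma \ref{walls}, $h(X_{\{v,P\}})<h(X_{\{v\}})$.
\end{lem}

\begin{proof}
Put $n=N^d\ge9$, $M=(2N-1)^d$, $\rho=1/M$ and $s=|R|\ge n+12$. Since $2N-1\le N^{3/2}$, we have $M\le n^{3/2}$. It follows that
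\begin{equation}\label{num}
M\le2^{2n/3-1},\qquad M\le(32/25)^s,\qquad(1-\rho)^n\ge1-n/M\ge16/25.
\end{equation}
For the first two bounds, check $n=9$ and note that $n^{3/2}$ grows by a factor less than $1.18$ when $n\ge9$ increases by one. The third uses $N/(2N-1)\le3/5$.

Give $[q]^T$ the uniform measure $\mathbb P$, where $T$ is a large cube. Choose translates $R_1,\dots,R_m\subset T$ of $R$ such that no translate of $S$ meets two of them. We can take $m\ge\delta|T|$, with $\delta>0$ independent of $T$. Let $F_\ell$ be the event that $Q$ appears on $R_\ell$. Let $G_\ell$ be the event that $v$ appears nowhere in $T$ and none of $F_1,\dots,F_\ell$ occurs.

Fix $1\le\ell\le m$ and consider the following events, none of which involves a site of $R_\ell$:
\begin{enumerate}
\item[(i)] for each translate of $v$ inside $T$ that misses $R_\ell$, the event that it appears;
\item[(ii)] for each translate of $v$ inside $T$ that meets $R_\ell$ and agrees with the copy of $Q$ there, the event that its part outside $R_\ell$ appears;
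\item[(iii)] the events $F_1,\dots,F_{\ell-1}$.
\end{enumerate}
An event of type (i) or (ii) shares sites with at most $M-1$ others of these types, and with at most one of type (iii). By Lemma \ref{walls} and \eqref{num}, its probability is at most
\[
2^{-(n-N^{d-1}+1)}\le2^{-2n/3-1}\le\frac1{4M}\le\rho(1-\rho)^M.
\]
An event of type (iii) shares sites with at most $ns$ others, and its probability is at most
\[
2^{-s}\le\frac1M\Bigl(\frac{16}{25}\Bigr)^s\le\rho(1-\rho)^{ns}.
\]
So Lemma \ref{LLL} applies.

Let $G'$ be the event that nothing of type (i) or (iii) occurs, and $G''$ the event that nothing of type (ii) occurs. There are at most $ns$ events of type (ii), so $\mathbb P(G''\mid G')\ge(1-\rho)^{ns}\ge(16/25)^s$. Moreover, $G_{\ell-1}\subset G'$ and $F_\ell\cap G_{\ell-1}=F_\ell\cap G'\cap G''$, and $F_\ell$ is independent of $G'\cap G''$. With $c=(16/(25q))^s$ we obtain
\[
\mathbb P(F_\ell\cap G_{\ell-1})=q^{-s}\,\mathbb P(G'\cap G'')\ge c\,\mathbb P(G')\ge c\,\mathbb P(G_{\ell-1}).
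\]
Hence $\mathbb P(G_\ell)\le(1-c)\mathbb P(G_{\ell-1})$. Since $G_0=\B_T(v)$ and $\B_T(v,P)\subset G_m$,
\[
|\B_T(v,P)|\le(1-c)^{\delta|T|}\,|\B_T(v)|.
\]
The lemma follows from \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
If $d=1$, the hypothesis says that $\ov(u)\subsetneq\ov(v)$, and Proposition \ref{known}(b) applies. If $d\ge2$, take $T_0$ from Lemma \ref{box} and $P$ from Proposition \ref{extra}. By \eqref{ent} and Lemma \ref{drop},
\[
h(X_{\{u\}})\le h(X_{\{v,P\}})<h(X_{\{v\}}).\qedhere
\]
\end{proof}

\section{Discussion}

\subsection{Other shapes}
Theorem \ref{count} and Proposition \ref{extra} hold for every finite shape. We used the geometry of the cube, and the bound $N\ge3$, only to prove strictness in Lemmas \ref{box}, \ref{walls} and \ref{drop}.

\begin{ques}
Does $\ag(u)\subsetneq\ag(v)$ imply $h(X_{\{u\}})<h(X_{\{v\}})$ for every finite shape in $\Z^d$?
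\end{ques}

Our results also say nothing about patterns whose agreement sets are not nested.

\subsection{Conjugacy beyond the one-dimensional full shift}
Lemmas \ref{swap} and \ref{transport} use little about the ambient shift. Lemma \ref{return}, however, needs the freedom to insert a run of either of two letters, and we have not classified the shifts obtained by forbidding one word from a general SFT. For $d\ge2$, an occurrence of a pattern no longer separates the lattice, so there is no evident analogue of \eqref{half}.

\begin{ques}
Let $d\ge2$, and let $u,v$ be patterns on the same cube with $\ag(u)=\ag(v)$. When are $X_{\{u\}}$ and $X_{\{v\}}$ conjugate?
\end{ques}

\end{document}
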